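\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newenvironment{pf}{\noindent{\em Proof:}}{\hfill$\Box$\par\medskip}

\newcommand{\T}{\mathcal{T}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\begin{center}
{\Large\bf A simple $c_0$-saturated space with a Hilbert quotient}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Leung's theorem that $\ell^2$ is isomorphic to a
quotient of a $c_0$-saturated space with an unconditional basis. The norm
used is the maximum of the supremum norm and a weighted norm of weak
$L^{3/2}$ type. The same weight also gives a short proof for Leung's
original space.
\end{abstract}

{\renewcommand{\thefootnote}{}
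\footnotetext{2020 {\em Mathematics Subject Classification\ } 46B10, 46B03.}}

Call a Banach space {\em $c_0$-saturated} when $c_0$ embeds isomorphically
into each of its infinite dimensional closed subspaces. An Orlicz function
space from \cite{CKT} shows that this property need not pass to quotients,
and Odell \cite{O} and Rosenthal \cite{R} asked whether it does so in the
presence of an unconditional basis. Leung \cite{L} found a counterexample
$E$ which maps onto $\ell^2$. More general quotients were later obtained by
interpolation \cite{AF,AR}, and by Gasparis \cite{G1,G2}, whose spaces have
unconditional bases and are even isomorphically polyhedral.

The closest constructions are those of \cite{L} and \cite{G1}, and each has
a difficult half. In \cite{L} it is saturation, which goes through a
combinatorial partition of matrices. In \cite{G1} it is the boundedness of
the quotient map, while saturation comes from a theorem of Elton. For the
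space $X$ defined below, each half is an estimate of a few lines.
Sections 1 and 2 contain the whole proof. Section 3 is not needed for $X$;
it shows that the method also proves Leung's theorem for $E$ itself. No
result of the papers just mentioned is used.

Scalars are real, and unexplained terms are as in \cite{LT}. We write
$\|\cdot\|_q$ for the unweighted $\ell^q$-norm, $\chi_S$ for the indicator
of a set $S$, and $\co$ for the convex hull. A {\em lattice norm} is one for
which $|x|\leq|y|$ implies $\|x\|\leq\|y\|$.

\section{Definition of the space $X$ and the quotient map}

Let $D=\{(i,j)\in\mathbb{N}^2: 1\leq j\leq i\}$. The points with first
coordinate $i$ make up the {\em row} $R_i$. On the space $G$ of finitely
supported functions on $D$, consider the operator of row averages
\[ Q:G\to\ell^2,\qquad
   Qx=\Bigl(\frac1i\sum_{j=1}^i x(i,j)\Bigr)_{i=1}^\infty . \]
A {\em staircase} is a finite subset of $D$ which meets every row in an
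initial segment, possibly empty. This setting, and the idea of lifting
vectors of $\ell^2$ to staircases, are taken from \cite{L}. We add to it the
measure $\mu$ on $D$ given by
\[ \mu\{(i,j)\}=\frac{2j-1}{i^2}. \]
The first $k$ points of $R_i$ have total measure $(k/i)^2$, and any other $k$
points of $R_i$ have more. Summing over the rows, we find that
\begin{equation}\label{key}
 \|Q\chi_S\|_2^2\leq\mu(S)\quad\mbox{for every finite }S\subseteq D,
\end{equation}
with equality for staircases. Let $\T$ be the family of staircases of measure
at most $1$. Every row belongs to $\T$.

For $x\in G$ and finite $S\subseteq D$, put
\[ \nu_S(x)=\frac{1}{\max\{1,\mu(S)\}^{1/3}}\int_S|x|\,d\mu,
   \qquad
   \|x\|=\max\Bigl\{\|x\|_\infty,\ \sup_S\nu_S(x)\Bigr\}. \]
Then $\|\cdot\|$ is a lattice norm, and
$\|x\|\leq\max\{\|x\|_\infty,\int|x|\,d\mu\}$. In particular,
$\|\chi_T\|\leq1$ for $T\in\T$. Let $X$ be the completion of $(G,\|\cdot\|)$.
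As for any lattice norm on $G$, the unit vectors form a $1$-unconditional
basis of the completion.

\begin{lem}\label{onto}
Let $F$ be the completion of $G$ in a lattice norm such that $Q$ is bounded
and $\|\chi_T\|_F\leq1$ for all $T\in\T$. Then the extension of $Q$ maps $F$
onto $\ell^2$.
\end{lem}

\begin{pf}
Let $b$ be finitely supported, with $\|b\|_2\leq1$. The staircase
\[ T=\{(i,j): i\geq2,\ 1\leq j\leq i|b_i|\} \]
has measure at most $\sum b_i^2\leq1$. Set $x(1,1)=b_1$, $x(i,j)=\sgn b_i$ on
$T$, and $x=0$ elsewhere. Then $|x|\leq\chi_{R_1}+\chi_T$, so
$\|x\|_F\leq2$, and
\[ \|b-Qx\|_2\leq\Bigl(\sum_{i\geq2}i^{-2}\Bigr)^{1/2}<\frac{9}{10}. \]
By density and scaling, for every $b\in\ell^2$ there is $x\in G$ with
$\|x\|_F\leq2\|b\|_2$ and $\|b-Qx\|_2\leq\frac{9}{10}\|b\|_2$. Applying this
to the successive errors produces an absolutely convergent series in $F$
whose sum is mapped to $b$.
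\end{pf}

\begin{pr}\label{quot}
$Q$ extends to a bounded operator from $X$ onto $\ell^2$.
\end{pr}

\begin{pf}
Take $x\in G$ with $\|x\|\leq1$, and let $S_t=\{|x|>t\}$ for $0<t<1$. Either
$\mu(S_t)\leq1$, or $t\,\mu(S_t)^{2/3}\leq\nu_{S_t}(x)\leq1$. In both cases
$\mu(S_t)\leq t^{-3/2}$. Since $|Qx|\leq Q|x|$ and
$|x|=\int_0^1\chi_{S_t}\,dt$, inequality (\ref{key}) gives
\[ \|Qx\|_2\leq\int_0^1\|Q\chi_{S_t}\|_2\,dt
   \leq\int_0^1t^{-3/4}\,dt=4. \]
Lemma \ref{onto} now applies.
\end{pf}

The choice of norm can be explained as follows. The vectors used to lift the
ball of $\ell^2$ are bounded in both $L^1(\mu)$ and $L^\infty(\mu)$. On the
other hand, (\ref{key}) makes $Q$ bounded on the intersection of
$L^\infty(\mu)$ with weak $L^r(\mu)$ whenever $1<r<2$. We took $r=3/2$. A
norm of weak type examines one set $S$ at a time, so functions which live on
very different scales of measure hardly interact. This is the source of the
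copies of $c_0$.

\section{Proof that $X$ is $c_0$-saturated}

As in \cite{L}, we prove more than saturation. Say that a lattice norm on $G$
has property $(*)$ if
\begin{quote}
from any disjointly supported norm one vectors $y_n\in G$ with
$\|y_n\|_\infty\to0$, one can extract a subsequence equivalent to the unit
vector basis of $c_0$.
\end{quote}
The following reduction is standard.

\begin{lem}\label{sat}
Let $F$ be the completion of $G$ in a lattice norm which dominates
$\|\cdot\|_\infty$ and has property $(*)$. Then $F$ is $c_0$-saturated.
\end{lem}

\begin{pf}
In a space with a basis, each infinite dimensional closed subspace contains a
sequence equivalent to a block basis \cite[Proposition 1.a.11]{LT}. So it is
enough to find $c_0$ in the closed span of a block basis $(u_n)$ of the unit
vectors. If $\|\cdot\|_F$ and $\|\cdot\|_\infty$ are equivalent on
$\spn\{u_n:n\geq N\}$ for some $N$, then $(u_n/\|u_n\|_\infty)_{n\geq N}$ is
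equivalent to the basis of $c_0$. If not, we can successively choose
normalized blocks $y_n$ of $(u_n)$ with $\|y_n\|_\infty<1/n$, and $(*)$
applies.
\end{pf}

The next proof is a separation of scales, of a kind familiar from real
interpolation \cite{Le} and from weak $L^p$ spaces \cite[Section 4]{L2}.

\begin{pr}\label{star}
The norm of $X$ has property $(*)$.
\end{pr}

\begin{pf}
Let $(y_n)$ be as in $(*)$. Choosing $z_k$ and $s_k$ alternately, we obtain a
subsequence $(z_k)$ of $(y_n)$ and numbers $1=s_0<s_1<\cdots$ with
\[ s_{k-1}^{2/3}\,\|z_k\|_\infty\leq2^{-k}
   \qquad\mbox{and}\qquad
   s_k^{-1/3}\int|z_k|\,d\mu\leq2^{-k}. \]
Fix a finite set $S$, and let $s=\max\{1,\mu(S)\}$. Then
\[ \nu_S(z_k)\leq
   \min\Bigl\{1,\ s^{2/3}\|z_k\|_\infty,\ s^{-1/3}\!\int|z_k|\,d\mu\Bigr\}. \]
Thus $\nu_S(z_k)\leq2^{-k}$ unless $s_{k-1}<s<s_k$, which happens for at most
one $k$. It follows that $\sum_k\nu_S(z_k)\leq2$ for every $S$. As the $z_k$
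are disjoint and normalized, all finitely supported $(a_k)$ satisfy
\[ \max_k|a_k|\leq\Bigl\|\sum_ka_kz_k\Bigr\|\leq2\max_k|a_k|. \]
\end{pf}

Propositions \ref{quot} and \ref{star}, together with Lemma \ref{sat}, give
the result.

\begin{thm}\label{main}
The space $X$ has a $1$-unconditional basis, satisfies $(*)$, is
$c_0$-saturated, and has a quotient isomorphic to $\ell^2$.
\end{thm}

\section{Proof of the theorem for Leung's space}

We first recall the space $E$ of \cite{L}, in the present notation. Fix
$1<p<2$, and let
\[ U=\{x\in G: |x|\leq z\mbox{ for some }z\in\co\{\chi_T:T\in\T\}\},
   \qquad \rho(x)=\bigl\|Q|x|\bigr\|_2. \]
Functions are {\em row disjoint} if no row meets the supports of two of them.
For integers $0\leq r<s$, let $A(r,s)$ consist of all sums
$y_{r+1}+\cdots+y_s$ of row disjoint elements of $U$ such that
$\rho(y_l)\leq l^{-1/p}$ for each $l$. Zero terms are allowed, so the sets
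$A(0,s)$ increase with $s$. Let $A$ be their union, let $\tau$ be the gauge
of $V=\co A$, and let $E$ be the completion of $(G,\tau)$.

The sets $U$ and $A(r,s)$ are solid, that is, stable under multiplication by
functions of modulus at most $1$. Hence so are $\co A(r,s)$ and $V$. By
(\ref{key}), $\rho\leq1$ on $U$, so $U\subseteq A$. Since $U$ contains the
unit vectors and $\|\cdot\|_\infty\leq1$ on $A$, it follows that $\tau$ is a
lattice norm dominating $\|\cdot\|_\infty$.

The measure $\mu$ provides a simple test for membership in $2U$. Call
$u\in G$ {\em decreasing} if $u(i,1)\geq\cdots\geq u(i,i)\geq0$ for all $i$.

\begin{lem}\label{extreme}
If $u\in G$ is decreasing, $u\leq1$, and $\int u\,d\mu\leq1$, then $u\in2U$.
\end{lem}

\begin{pf}
The functions of this kind supported on the first $n$ rows form a finite
dimensional compact convex set $K$. Since $U$ is convex, we may suppose that
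$u$ is an extreme point of $K$. If $\{0<u<1\}$ met two different rows, in
sets $S_1$ and $S_2$, then both functions
\[ u\pm\delta\Bigl(\frac{\chi_{S_1}}{\mu(S_1)}
   -\frac{\chi_{S_2}}{\mu(S_2)}\Bigr) \]
would lie in $K$ for small $\delta>0$, which is impossible. So, off a single
row $R_i$, $u$ is the indicator of some $T\in\T$. Hence
$0\leq u\leq\chi_{R_i}+\chi_T$, and $u\in2U$.
\end{pf}

The next estimate takes the place of the Main Lemma of \cite{L}. Its exponent
is different, but all that matters is that the bound tends to $0$ with
$\epsilon$.

\begin{lem}\label{flat}
Let $0<\epsilon\leq1$. Every $x\in U$ with $\|x\|_\infty\leq\epsilon$
satisfies $\tau(x)\leq8\epsilon^{1-1/p}$.
\end{lem}

\begin{pf}
Assume $x\neq0$. Take a convex combination of the $\chi_T$, $T\in\T$, which
dominates $|x|$, and let $z$ be its minimum with $\epsilon$. Then $z$ is
decreasing, $|x|\leq z\leq\epsilon$, and $\int z\,d\mu\leq1$. Each row
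contributes at most $\epsilon$ to this integral. Collect the rows meeting the
support of $z$ into consecutive groups, closing a group as soon as its
contribution reaches $\epsilon$. This splits $z$ into row disjoint decreasing
functions $z_1,\ldots,z_m$ with
\[ \int z_l\,d\mu\leq2\epsilon,\qquad m\leq1+1/\epsilon\leq2/\epsilon. \]
Lemma \ref{extreme}, applied to $z_l/(2\epsilon)$, gives
$z_l\in4\epsilon U$. The functions $y_l=z_l/(4\epsilon m^{1/p})$ therefore
lie in $U$ and have $\rho(y_l)\leq m^{-1/p}$, so their sum lies in $A(0,m)$.
Thus $\tau(x)\leq\tau(z)\leq4\epsilon m^{1/p}\leq8\epsilon^{1-1/p}$.
\end{pf}

\begin{thm}[Leung]
The norm $\tau$ has property $(*)$. The space $E$ is $c_0$-saturated and has
a quotient isomorphic to $\ell^2$.
\end{thm}

\begin{pf}
By row disjointness, $\|Qy\|_2^2\leq\sum_{l\geq1}l^{-2/p}<\infty$ for
$y\in A$. So $Q$ is $\tau$-bounded, and Lemma \ref{onto} gives the quotient.
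By Lemma \ref{sat}, it remains to prove $(*)$. As in \cite{L}, we cut off the
first terms of the sums which define $A$.

Let $0\neq y\in V$, and let $r\geq1$ be an integer. For some $s>r$ we have
$y\in\co A(0,s)$, so $y=v+u$ with $v\in rU$ and $u\in\co A(r,s)$. Both sets
are solid, so we may replace $v$ and $u$ by $y|v|/(|v|+|u|)$ and
$y|u|/(|v|+|u|)$, where $0/0=0$. Then $|v|,|u|\leq|y|$, and Lemma \ref{flat},
applied to $v/r$, gives
\begin{equation}\label{head}
 \tau(v)\leq8r\,\|y\|_\infty^{1-1/p}.
\end{equation}

Now let $(y_n)$ be as in $(*)$. Rows are finite, so after passing to a
subsequence the $y_n$ are row disjoint. Also $y_n/2\in V$. Using
(\ref{head}), choose alternately $n_1<n_2<\cdots$ and $1=r_0<r_1<\cdots$ so
that
\[ \tfrac12y_{n_k}=v_k+u_k,\qquad \tau(v_k)\leq2^{-k},\qquad
   u_k\in\co A(r_{k-1},r_k),\qquad |u_k|\leq|y_{n_k}|. \]
Let $A_k$ consist of the members of $A(r_{k-1},r_k)$ which vanish off the
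support of $y_{n_k}$. Multiplying by the indicator of that support shows that
$u_k\in\co A_k$. Concatenating sums shows that $A_1+\cdots+A_N\subseteq A$.
Therefore
\[ u_1+\cdots+u_N\in\co A_1+\cdots+\co A_N=\co(A_1+\cdots+A_N)\subseteq V, \]
and $\tau(y_{n_1}+\cdots+y_{n_N})\leq4$ for all $N$. Since $\tau$ is a
lattice norm and the $y_{n_k}$ are disjoint and normalized, $(y_{n_k})$ is
$4$-equivalent to the basis of $c_0$.
\end{pf}

\noindent{\bf Remark\ } Sections 1 and 2 work for $\ell^q$, $1<q<\infty$, in
place of $\ell^2$; compare \cite{G1}. Give the $i$th row $2^i$ points, let
its first $k$ points have measure $(k/2^i)^q$, and let $Q$ still take row
averages. Replace the exponents $1/3$ and $2/3$ by $\theta$ and $1-\theta$,
where $0<\theta<1-1/q$. By convexity the masses increase along each row, so
(\ref{key}) becomes $\|Q\chi_S\|_q^q\leq\mu(S)$. The rounding error in Lemma
\ref{onto} is at most $\sum_{i\geq2}2^{-i}=1/2$, and the integral in
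Proposition \ref{quot} becomes $\int_0^1t^{-1/(q(1-\theta))}\,dt$, which is
finite. Nothing else changes.

\end{document}
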